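# The Double-Scaling Limit of Noncritical M-Theory and the Universality of Its A-Model Dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noncritical M-theory is defined as a double-scaling limit of fermions in 2+1 dimensions. Its duality to the topological A-model has so far been derived from a formal density of states for the exactly quadratic potential. Here we start from the regulated system, and prove that the limit exists and is universal. We allow any smooth potential whose highest points are nondegenerate peaks, in a container of any shape, with or without rotation. The free energy, averaged over a narrow window of cutoffs, converges at every temperature to the nonperturbative refined free energy of one resolved conifold per peak, up to a quadratic polynomial. For an open Fermi sea around a repulsive barrier, no average is needed. The limit corrects the accepted cubic term, and turns S-duality into an exact relation between two Fermi liquids.

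## 1. Introduction and Summary

Two-dimensional string theories are solvable because they can be written as Fermi liquids near the top of a potential barrier. Hořava and Keeler lifted this description by one dimension, and defined noncritical M-theory as the double-scaling limit of free fermions on a plane, in an inverted oscillator potential [1]. They then placed the theory on a thermal circle of radius $R$ [2]. The high-temperature expansion of its free energy agreed with the genus expansion of the A-model on the resolved conifold, with $R$ proportional to the string coupling.

The strongest form of this duality known to us is due to Xu [3]. He showed that rotating the liquid refines the A-model, and that the unexpanded free energy equals the nonperturbative completions of Hattab and Palti [4] and of Chuang. These completions are triple sine functions [5]. In the unrefined case they are also Borel sums of the genus expansion [6,7].

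Both [2] and [3] define the theory with a wall at a large distance. Both then replace its spectrum by the finite part of a divergent Mehler integral. This leaves open whether the regulated free energy has a limit at all, and whether that limit depends on the wall or on the anharmonic terms. The question is not a formality. Orbits reflected by a wall return to the Fermi sea, and they can produce oscillations that grow with the cutoff.

In this paper we prove the duality for the regulated system. We shall find the following:

- **The limit exists and is universal.** After an average over the cutoff, the free energy converges to the nonperturbative A-model free energy, with a power-law error. This holds at every temperature, whether the classical motion is integrable or chaotic. The relative width of the averaging window may tend to zero.

- **An open sea needs no average.** If the fermions scatter off a repulsive barrier instead of being confined, the same limit holds pointwise in the cutoff.

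- **The class of dual backgrounds is larger.** Each peak supplies one rigid curve, with its own size and refinement parameters. Positive real refinement, reached in [3] by analytic continuation, comes from a Hermitian Hamiltonian.

- **The cubic term of [2,3] is not the one that the wall produces.** The true coefficient vanishes on one side of the flop, and is twice the accepted value on the other.

The limiting function is known. What is new is that it is the limit, and for which systems.

Our method is to continue the cutoff, which is the inverse Planck constant, to complex values. This damps the motion everywhere except at the peaks, where a harmonic approximation applies. Smoothing a spectrum by a complex parameter goes back to Balian and Bloch [8]. The complex energies that appear at a peak are the barrier-top resonances of [9]. Trace formulas at a critical energy were proved in [10], for test functions whose Fourier transforms have compact support. The Fermi distribution is not of this type, since it is sensitive to orbits of arbitrarily long period.

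## 2. Noncritical M-Theory at Finite Cutoff

### 2.1 Closed and Open Fermi Seas

Let $D\subset\mathbf R^2$ be a bounded open set with piecewise smooth Lipschitz boundary. Write $p=-i\nabla$ and $K=p^2/2$. The single-particle Hamiltonian, with Dirichlet conditions on $\partial D$, is

$$
H_\lambda=\frac K\lambda+L-\lambda U,\qquad L=\tfrac12(a\cdot p+p\cdot a)+u. \tag{2.1}
$$

The functions $U,u$ and the vector field $a$ are real and smooth. We assume that $U\ge0$ on $\overline D$, and that $U$ vanishes only at interior points $x_1,\dots,x_M$, the *peaks*. At each peak the Hessian of $U$ is positive definite and $a$ vanishes. The case $M=0$ is allowed.

The double-scaling limit is $\lambda\to\infty$. For the unit disc with $U=|x|^2/2$ and $L=0$, a rescaling of $x$ gives the inverted oscillator with a wall at radius $\sqrt\lambda$. This is the system of [2]. The choice $a=\Omega(-x^2,x^1)$, where $x^1,x^2$ are the Cartesian coordinates, gives the rotating system of [3].

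Center the coordinates at $x_j$. Let $U_j$ be the quadratic part of $U$, let $a_j$ be the linear part of $a$, and put $u_j=u(x_j)$. Along the flow of

$$
h_j=\tfrac12p^2+a_j\cdot p-U_j
$$

we have $d(x\cdot p)/dt=p^2+2U_j>0$. The flow therefore has no imaginary exponents. We call its exponents $\pm\omega_{j1},\pm\omega_{j2}$, with $\mathrm{Re}\,\omega_{jk}>0$. The two frequencies are either real or complex conjugate. The determinant of the linear flow gives

$$
(\omega_{j1}\omega_{j2})^2=\det \mathrm{Hess}\,W(x_j),\qquad W\equiv U+\tfrac12|a|^2. \tag{2.2}
$$

With $\beta=2\pi R$, the grand canonical partition function is

$$
\log\mathcal Z_\lambda(\mu)=\mathrm{Tr}\,\log\left(1+e^{\beta(\mu-H_\lambda)}\right),\qquad |\mathrm{Im}\,\mu|<\pi/\beta. \tag{2.3}
$$

We measure $\mu$ upward from the top of the potential. Its imaginary part twists the fermions around the thermal circle by the phase $b=\pi+\beta\,\mathrm{Im}\,\mu$.

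The limit will be expressed through

$$
F(\mu|\omega_1,\omega_2,\omega_3)=-\int_{\mathbf R+i0}\frac{d\tau}{\tau}\,\frac{e^{i\mu\tau}}{\prod_{k=1}^3 2\sinh(\omega_k\tau/2)}. \tag{2.4}
$$

This is the logarithm of a triple sine function, with its Bernoulli polynomial removed.

Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. For $0<\eta\le1$, define the average over the cutoff by

$$
\langle f\rangle=\int f(\Lambda e^{\eta s})\,\varphi(s)\,ds.
$$

**Theorem A (closed sea).** *For every $R>0$, as $\Lambda\to\infty$,*

$$
\left\langle\partial_\mu^3\log\mathcal Z_\lambda\right\rangle=\sum_{j=1}^M\partial_\mu^3F(\mu-u_j|\omega_{j1},\omega_{j2},1/R)+O(\eta^{-4}\Lambda^{-1/20}), \tag{2.5}
$$

*uniformly in $\eta$ and on compact subsets of the strip in (2.3).*

For example, $\eta=\Lambda^{-1/100}$ is allowed. Three derivatives remove a quadratic polynomial in $\mu$, which is also the ambiguity left in [2,3].

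For the open sea we take the whole plane, with $L=0$ and $U=1-V$, where $V\in C_c^\infty(\mathbf R^2)$. We assume that $U$ has a nondegenerate minimum $U(0)=0$, and that

$$
U+x\cdot\nabla U>0\qquad\text{for }x\ne0. \tag{2.6}
$$

This implies $U>0$ away from the origin. It holds for every repulsive barrier, meaning $x\cdot\nabla V\le0$. From the operator inside the trace (2.3) we now subtract the same function of $H^\infty_\lambda=K/\lambda-\lambda$, which describes the sea without the barrier.

**Theorem B (open sea).** *For every $R>0$, with no average,*

$$
\partial_\mu^3\log\mathcal Z_\lambda=\partial_\mu^3F(\mu|\omega_1,\omega_2,1/R)+O(\lambda^{-1/25}), \tag{2.7}
$$

*uniformly on compact subsets of the same strip.*

The rest of this section proves the two theorems. Constants $c,C$ are independent of $\lambda,\Lambda,\eta$, and of the parameters $\theta,z$ introduced below. We write $\|\cdot\|_k$ for the Schatten norms, and use the standard trace inequalities of [11].

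### 2.2 The Matsubara Sum

The product formula for the hyperbolic cosine gives

$$
\partial_\mu^3\log\mathcal Z_\lambda=-2\sum_{n\in\mathbf Z}\mathrm{Tr}\,(H_\lambda-\mu-i\nu_n)^{-3},\qquad \nu_n=\frac{(2n+1)\pi}{\beta}. \tag{2.8}
$$

The double sum over frequencies and eigenvalues converges absolutely, by Weyl's law.

Terms with $\nu_n<0$ are complex conjugates of terms with $\nu_n>0$ evaluated at $\bar\mu$. It is therefore enough to study $\mathrm{Tr}(H_\lambda-z)^{-3}$ for bounded $\mathrm{Re}\,z$ and $y=\mathrm{Im}\,z\ge y_0>0$.

We split (2.8) at $Y$, the smallest multiple of $2\pi/\beta$ above $\Lambda^{4/5}$. The frequencies below $Y$ will be controlled by the peaks, and those above $Y$ by the classical phase space.

### 2.3 Complex Values of the Cutoff

Under $\lambda\to\lambda e^{i\theta}$, the imaginary part of (2.1) becomes $-\sin\theta\,Q$, where

$$
Q=\frac K\lambda+\lambda U.
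$$

In $Q$, every peak has turned into a well. The following estimate makes use of this, in the generality needed for both theorems.

**Lemma 1.** *Let $\lambda\ge1$ and $0<\theta\le1$. Consider, on $D$,*

$$
A=e^{-i\theta}\frac K\lambda+L-\lambda\,\mathcal U.
$$

*Suppose that the complex function $\mathcal U$ has $C^3$ norm at most $C$, vanishes with its gradient at the peaks, and satisfies $\mathrm{Im}\,\mathcal U\ge c\theta U$. Let $A_0=\bigoplus_jA_j$ act on $M$ copies of $L^2(\mathbf R^2)$, where $A_j$ is obtained by replacing $\mathcal U,a,u$ with their quadratic, linear and constant parts at $x_j$. Then, for $y\ge y_0$,*

$$
\left|\mathrm{Tr}(A-z)^{-3}-\mathrm{Tr}(A_0-z)^{-3}\right|\le C\,\theta^{-4}\lambda^{-1/4}y^{-3/4}. \tag{2.9}
$$

*Proof.* Put $S=(Q+y)^{-1/2}$ and $|\psi|_y=\|S^{-1}\psi\|$. A subscript $0$ denotes the corresponding object for $A_0$.

Since $|\mathcal U|+|a|^2\le CU$, the form of $A$ is bounded in this norm. Since $L$ is symmetric,

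$$
-\mathrm{Im}\,\langle(A-z)\psi,\psi\rangle\ge c\theta\,|\psi|_y^2. \tag{2.10}
$$

The Lax–Milgram lemma then gives

$$
G\equiv(A-z)^{-1}=SXS,\qquad\|X\|\le C/\theta. \tag{2.11}
$$

The Golden–Thompson inequality and the nondegeneracy of the peaks imply

$$
\mathrm{Tr}\,e^{-tQ}\le\frac{\lambda}{2\pi t}\int_De^{-t\lambda U}d^2x\le\frac C{t^2}.
$$

Integrating against $t^{k/2-1}e^{-ty}$, we find

$$
\|S\|_6^6\le Cy^{-1},\qquad\|S\|_5^5\le Cy^{-1/2}. \tag{2.12}
$$

All these statements also hold for $A_0$. Each trace in (2.9) is thus at most $C\theta^{-3}/y$, which settles the case $y\ge\lambda$.

For $y\le\lambda$, set $\delta=\delta_0(y/\lambda)^{1/4}$, with $\delta_0$ small and fixed. Choose cutoff functions $0\le\zeta_j\le1$, equal to one within distance $\delta$ of $x_j$ and to zero beyond $2\delta$, with $|\nabla\zeta_j|\le C/\delta$. Define $J(\psi_1,\dots,\psi_M)=\sum\zeta_j\psi_j$.

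The form of $E=AJ-JA_0$, evaluated on $\psi$ in the $j$th copy and $\phi\in H^1_0(D)$, is the integral of

$$
\begin{aligned}
&\frac{e^{-i\theta}}{2\lambda}\nabla\zeta_j\cdot(\psi\nabla\bar\phi-\bar\phi\nabla\psi)+\frac1{2i}(a+a_j)\cdot\nabla\zeta_j\,\psi\bar\phi\\
&\quad+\zeta_j\left[\frac1{2i}(a-a_j)\cdot(\bar\phi\nabla\psi-\psi\nabla\bar\phi)+\big(u-u_j-\lambda(\mathcal U-\mathcal U_j)\big)\psi\bar\phi\right].
\end{aligned}
$$

On the support of $\zeta_j$ we have

$$
\|\nabla\psi\|\le C\lambda^{1/2}|\psi|_y,\qquad\|\,|x|\psi\|\le C\lambda^{-1/2}|\psi|_y,
$$

and likewise for $\phi$. Since $|\nabla\zeta_j|\le C|x|/\delta^2$, the first line is bounded by $C(\lambda\delta^2)^{-1}|\psi|_y|\phi|_y$. Each Taylor remainder in the second line carries an extra factor $|x|\le2\delta$, so that line is bounded by $C\delta|\psi|_y|\phi|_y$. Our choice of $\delta$ gives $(\lambda\delta^2)^{-1}\le C\delta$. Hence $\|SES_0\|\le C\delta$.

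Now $JG_0-GJ=GEG_0$, and so

$$
JG_0^3-G^3J=\sum_{k=0}^2G^{k+1}EG_0^{3-k}.
$$

Each term contains four factors $X$ or $X_0$, one factor $SES_0$, and six further factors $S$ or $S_0$. By (2.12) and Hölder's inequality, its trace norm is at most $C\theta^{-4}\delta/y$. Multiplying by $J^*$ and taking the trace, we obtain

$$
\left|\mathrm{Tr}(J^*JG_0^3)-\mathrm{Tr}(JJ^*G^3)\right|\le C\theta^{-4}\lambda^{-1/4}y^{-3/4}.
$$

It remains to remove the cutoffs. The function $1-JJ^*$ is supported where $U\ge c\delta^2$. Therefore $\|(1-JJ^*)S\|\le C(\lambda\delta^2)^{-1/2}$, and

$$
\left|\mathrm{Tr}\,(1-JJ^*)G^3\right|\le C(\lambda\delta^2)^{-1/2}\theta^{-3}\|S\|_5^5\le C\theta^{-3}\lambda^{-1/4}y^{-3/4}.
$$

The same bound holds for $(1-J^*J)G_0^3$. This proves (2.9). ∎

### 2.4 The Quadratic Peak

We use the following theorem of Sjöstrand [12]. Let $q(x,p)$ be a complex quadratic form on $\mathbf R^4$ with positive definite real part. Write the exponents of its Hamiltonian flow as $\pm i\omega_1,\pm i\omega_2$, with $\mathrm{Re}\,\omega_k>0$. Then the eigenvalues of its Weyl quantization, listed with algebraic multiplicity, are $(n_1+\frac12)\omega_1+(n_2+\frac12)\omega_2$, with integers $n_1,n_2\ge0$.

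Take $\mathcal U=e^{i\theta}U$. A dilation removes $\lambda$ from $A_j$. The operator $i(A_j-u_j)$ then has symbol

$$
q=i\,h_j(e^{i\theta/2}x,e^{-i\theta/2}p),\qquad \mathrm{Re}\,q=\sin\theta\,(\tfrac12p^2+U_j).
$$

The substitution is canonical, so the frequencies are $\omega_{j1},\omega_{j2}$ for every $\theta$. Lidskii's trace theorem gives $\mathrm{Tr}(A_j-z)^{-3}=g_j(z-u_j)$, where

$$
\begin{aligned}
g_j(z)&=\sum_{n_1,n_2\ge0}\left[-i(n_1+\tfrac12)\omega_{j1}-i(n_2+\tfrac12)\omega_{j2}-z\right]^{-3}\\
&=-\frac i2\int_0^\infty d\tau\,\tau^2e^{iz\tau}\chi_j(\tau),\qquad
\chi_j(\tau)=\frac1{4\sinh(\omega_{j1}\tau/2)\sinh(\omega_{j2}\tau/2)}.
\end{aligned} \tag{2.13}
$$

The function $\tau^2\chi_j$ is real and bounded. Hence $|g_j|\le C/y$ and $|g_j'|\le C/y^2$.

### 2.5 Averaging over the Cutoff

The average allows us to move $\lambda$ off the real axis. For $s=s_1+is_2$, define

$$
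f(s)=\mathrm{Tr}\,(H_{\Lambda e^{\eta s}}-z)^{-3}-\sum_jg_j(z-u_j).
$$

The Hamiltonians form a holomorphic family of sectorial forms on $H^1_0(D)$. By (2.10) and self-adjointness at $s_2=0$, the point $z$ is in the resolvent set throughout the rectangle $|s_1|\le1$, $0\le s_2\le1$. Thus $f$ is holomorphic there.

Lemma 1, with $\theta=\eta s_2$, gives

$$
|f(s)|\le C(\eta s_2)^{-4}\Lambda^{-1/4}y^{-3/4}.
$$

Extend the weight to the rectangle by

$$
\tilde\varphi(s)=\zeta(s_2)\sum_{k=0}^4\frac{(is_2)^k}{k!}\varphi^{(k)}(s_1),
$$

where $\zeta=1$ near $0$ and $\zeta=0$ near $1$. Then $\bar\partial\tilde\varphi=O(s_2^4)$. By Stokes' theorem,

$$
\left|\int f\varphi\,ds_1\right|\le2\iint|f\,\bar\partial\tilde\varphi|\,ds_1ds_2.
$$

The powers of $s_2$ cancel, and we conclude that

$$
\left\langle\mathrm{Tr}(H_\lambda-z)^{-3}\right\rangle=\sum_jg_j(z-u_j)+O(\eta^{-4}\Lambda^{-1/4}y^{-3/4}). \tag{2.14}
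$$

No property of the classical orbits has been used.

### 2.6 The High Frequencies

The error in (2.14) is not summable over all Matsubara frequencies. The frequencies above $Y$ do in fact leave a finite contribution. We compute it at real $\lambda$, comparable to $\Lambda$.

The number of eigenvalues below $\xi$ satisfies

$$
N(\xi)=\frac\lambda{2\pi}\int_D(\xi+\lambda W)_+\,d^2x+O(\lambda^{3/2}+\lambda^{1/2}|\xi|). \tag{2.15}
$$

To see this, write $H_\lambda=(p+\lambda a)^2/2\lambda-\lambda W+u$, and apply Dirichlet–Neumann bracketing on squares of side $\lambda^{-1/2}$. In each square, gauge away the central value of $a$ and freeze $W$. This changes the kinetic form by a factor $1+O(\lambda^{-1/2})$, and the potential by $O(\lambda^{1/2})$. A square has $e/2\pi+O(1+\sqrt e)$ levels of $K/\lambda$ below $e\ge0$. Each of the $O(\lambda)$ interior squares therefore contributes an error $O(\lambda^{1/2}+\lambda^{-1/2}|\xi|)$. Each of the $O(\lambda^{1/2})$ boundary squares contributes $O(\lambda+|\xi|)$. Adding these gives (2.15).

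Inserting (2.15) in $\mathrm{Tr}(H_\lambda-z)^{-3}=3\int N(\xi)(\xi-z)^{-4}d\xi$, we get

$$
\mathrm{Tr}(H_\lambda-z)^{-3}=\frac\lambda{4\pi}\int_D\frac{d^2x}{(\lambda W+z)^2}+O(\lambda^{3/2}|y|^{-3}+\lambda^{1/2}y^{-2}). \tag{2.16}
$$

The error sums to $O(\lambda^{3/2}Y^{-2})$ over $|\nu_n|>Y$.

By (2.2), the area of the region $\{W<e\}$ is, for all $e>0$,

$$
2\pi\kappa\,e+O(e^{3/2}),\qquad\kappa=\sum_j\frac1{\omega_{j1}\omega_{j2}}. \tag{2.17}
$$

It follows that the $z$-derivative of the main term in (2.16) is $O(y^{-2})$. At the cost of $O(1/Y)$, we may therefore set $\mu=0$ and replace the Matsubara sum by an integral. With $\epsilon=Y/\lambda$, the result is

$$
\frac\beta{2\pi}\,\frac\lambda{4\pi}\int_Dd^2x\int_{|\nu|>Y}\frac{d\nu}{(\lambda W+i\nu)^2}
=-\frac\beta{4\pi^2}\int_D\frac{\epsilon\,d^2x}{W^2+\epsilon^2}.
$$

The last integral is $\pi^2\kappa+O(\epsilon^{1/2})$, again by (2.17). Since $Y\sim\Lambda^{4/5}$,

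$$
-2\sum_{|\nu_n|>Y}\mathrm{Tr}(H_\lambda-\mu-i\nu_n)^{-3}=\pi R\,\kappa+O(\Lambda^{-1/10}). \tag{2.18}
$$

### 2.7 The Limit of the Closed Sea

For $|\nu_n|<Y$ we use (2.14). The errors add up to

$$
O\big(\eta^{-4}(Y/\Lambda)^{1/4}\big)=O(\eta^{-4}\Lambda^{-1/20}).
$$

Pair $\nu_n$ with $-\nu_n$ in (2.13), and use

$$
\sum_{0<\nu_n<Y}e^{-\nu_n\tau}=\frac{1-e^{-Y\tau}}{2\sinh(\tau/2R)}.
$$

The term containing $e^{-Y\tau}$ contributes $O(1/Y)$. Adding (2.18), we find that the peak $x_j$ contributes

$$
-\int_0^\infty d\tau\,\frac{\tau^2\chi_j(\tau)\sin[(\mu-u_j)\tau]}{\sinh(\tau/2R)}+\frac{\pi R}{\omega_{j1}\omega_{j2}}. \tag{2.19}
$$

On the other hand, after three derivatives the integrand of (2.4) has a simple pole at the origin. Its principal value is the first term in (2.19). The half-residue from passing above the pole is the second. Thus (2.19) equals $\partial_\mu^3F(\mu-u_j|\omega_{j1},\omega_{j2},1/R)$, and Theorem A is proved. ∎

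### 2.8 The Limit of the Open Sea

In the open sea, dilations take the place of the average. Since $V$ need not be analytic, we use an approximate complex dilation, in the spirit of [13]. In this subsection $\Lambda=\lambda$.

Let $1_V$ be the indicator function of $\mathrm{supp}\,V$, and let $D$ be a fixed open disc containing this support. For two operators $P,P^\infty$ that differ by a bounded potential supported there, put

$$
T(z)=\mathrm{Tr}\left[(P-z)^{-3}-(P^\infty-z)^{-3}\right].
$$

Write $T_D(z)$ for the same quantity with a Dirichlet wall on $\partial D$.

The difference of resolvents is of trace class, because $1_V(K+1)^{-1}$ is Hilbert–Schmidt. For the pair $H_\lambda,H_\lambda^\infty$, Krein's formula [14] expresses the subtracted traces as integrals against a spectral shift function, integrable with weight $(1+\xi^2)^{-1}$. Termwise integration then gives (2.8), with $T$ in place of the trace.

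**Lemma 2.** *Let $P,P^\infty$ have kinetic term $\alpha K/\lambda$, with $|\alpha|=1$. Let their potentials be bounded by $C\lambda$ and agree outside $\mathrm{supp}\,V$. Suppose that, for some phase $\gamma$ and some $\theta$ with $c\lambda^{-1/5}\le\theta\le1$, both operators satisfy*

$$
-\mathrm{Im}\,\gamma\langle(P-z)\psi,\psi\rangle\ge c\theta|\psi|_y^2. \tag{2.20}
$$

*Then $|T-T_D|\le C\lambda^{-2}y^{-3}$.*

*Proof.* The interpolation $P_t=tP+(1-t)P^\infty$ also obeys (2.20). Its resolvent $G$ gives

$$
T=-3\int_0^1\mathrm{Tr}\left[(P-P^\infty)G^41_V\right]dt,
$$

and its Dirichlet resolvent $G_D$ gives $T_D$ in the same way. Choose $\zeta\in C_c^\infty(D)$ equal to one near $\mathrm{supp}\,V$. Then

$$
1_V(G^4-G_D^4)1_V=\sum_{k=1}^41_VG_D^k\,[P_t,\zeta]\,G^{5-k}1_V. \tag{2.21}
$$

We now apply the Combes–Thomas argument [15]. Take a bounded smooth function $w$, equal to zero on $\mathrm{supp}\,V$ and to one near $\mathrm{supp}\,\nabla\zeta$, with gradient supported in a compact region where $U=1$. Conjugation by $e^{rw}$ changes the form of $P_t$ by at most $C(r/\lambda+r^2/\lambda^2)|\psi|_y^2$. For $r=c'\theta\lambda$ with $c'$ small, the conjugated resolvent therefore still has the form (2.11). Inserting the conjugation in (2.21) produces a factor $e^{-r}$.

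Each term now contains ten factors $S$. One of them absorbs the commutator. Two Dirichlet factors and the final $S1_V$ each satisfy $\|\cdot\|_3^3\le C\lambda$, by the heat kernel bound and the Kato–Seiler–Simon inequality. The other six have norm at most $y^{-1/2}$. Hence

$$
|T-T_D|\le C\lambda^2\theta^{-5}e^{-c'\theta\lambda}y^{-3},
$$

which implies the claim. ∎

*High frequencies.* For $y\ge Y/2$, the pair $H_\lambda,H_\lambda^\infty$ satisfies (2.20) with $\gamma=e^{-i\theta}$ and $\theta$ a small multiple of $\lambda^{-1/5}$. Indeed,

$$
-\mathrm{Im}\,e^{-i\theta}(H_\lambda-z)=\sin\theta\,(K/\lambda-\lambda U-\mathrm{Re}\,z)+y\cos\theta,
$$

and the last term dominates $\theta\lambda U$. We may thus insert the wall and apply (2.18) to both operators. Since $H^\infty_\lambda$ has no peak, (2.18) holds for the open sea.

*Low frequencies.* Fix an integer $m$, and define

$$
U_\theta=\sum_{k=0}^m\frac{(i\theta)^k}{k!}(x\cdot\nabla)^kU,\qquad
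P_\theta=e^{-2i\theta}\frac K\lambda-\lambda U_\theta,\qquad
P^\infty_\theta=e^{-2i\theta}\frac K\lambda-\lambda.
$$

We have $|(x\cdot\nabla)^kU|\le C_kU$. Condition (2.6) and compactness give $U+x\cdot\nabla U\ge cU$. Hence, for small $\theta\ge0$,

$$
\mathrm{Im}\,(e^{i\theta}U_\theta)=\theta(U+x\cdot\nabla U)+O(\theta^2U)\ge c\theta U,\qquad \mathrm{Im}\,(e^{i\theta}z)\ge y/2.
$$

Thus (2.20) holds with $\gamma=e^{i\theta}$. Moreover, $G=(P_\theta-z)^{-1}$ has norm at most $2/y$, down to $\theta=0$.

Conjugate both operators by the real dilation $x\to e^\sigma x$. Their relative trace $T_\theta$ does not depend on $\sigma$. The derivative $\partial_\theta-i\partial_\sigma$ annihilates $P^\infty_\theta$. Applied to $P_\theta$ at $\sigma=0$, it gives only

$$
\mathcal E=i\lambda\frac{(i\theta)^m}{m!}(x\cdot\nabla)^{m+1}U,
$$

which is supported in $\mathrm{supp}\,V$. Consequently,

$$
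\partial_\theta T_\theta=-3\,\mathrm{Tr}(\mathcal E G^41_V).
$$

For $|z|\le\lambda$,

$$
\|1_VG\|_2\le\|1_V(K/\lambda+1)^{-1}\|_2\,\|(K/\lambda+1)G\|\le C\lambda^{3/2},
$$

and similarly for $G1_V$. So $|\partial_\theta T_\theta|\le C\lambda^4\theta^m$. We integrate up to $\theta=\lambda^{-1/400}$ and take $m=2400$, obtaining $T_\theta-T_0=O(\lambda^{-2})$.

At this value of $\theta$, insert the wall by Lemma 2. Then apply Lemma 1 to $e^{i\theta}P_\theta$ and to $e^{i\theta}P^\infty_\theta$, at the spectral parameter $e^{i\theta}z$. The second operator has no peak and contributes only to the error.

The quadratic part of $U_\theta$ is $e^{2i\theta}\varrho^2$ times that of $U$, with $\varrho=1+O(\theta^{m+1})$. By the theorem quoted in Section 2.4, the quadratic model of $e^{i\theta}P_\theta$ has frequencies $e^{i\theta}\varrho\,\omega_k$. Its contribution to $T_\theta$ is

$$
\varrho^{-3}g(z/\varrho)=g(z)+O(\theta^{m+1}/y).
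$$

We have shown that (2.14) holds for the open sea, at the low frequencies, with no average and with $\eta$ replaced by $\lambda^{-1/400}$. Section 2.7 now applies unchanged. Its error is $O(\lambda^{1/100-1/20})$, which proves Theorem B. ∎

### 2.9 Remarks on the Regulator

The average cannot be dropped from Theorem A. Take the square $D=(0,\pi)^2$, with $U=1/2$ and $L=0$. The levels are $(|n|^2-\lambda^2)/2\lambda$, with $n\in\mathbf Z_{>0}^2$. For real $\mu$, Poisson summation and the large-argument expansion of the Bessel function $J_0$ give

$$
\partial_\mu^3\log\mathcal Z_\lambda=\frac{\sqrt\lambda}2\sum_{\ell\in\mathbf Z^2\setminus0}|\ell|^{-1/2}\,\mathrm{Re}\left[e^{2\pi i|\ell|\lambda-i\pi/4}\,\hat f(2\pi|\ell|)\right]+O(1),
$$

where $\hat f(\tau)=i\pi\tau^2e^{i\mu\tau}/\sinh(\tau/2R)$. The sum is a nonzero almost periodic function of $\lambda$, so the unaveraged quantity is unbounded. We expect the same behavior for the circular wall of [2], but do not prove it here.

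Theorem A also extends to soft walls and to disorder, at the price of one more derivative. Add to (2.1) any bounded real potential that vanishes in fixed neighborhoods of the peaks. It may depend arbitrarily on $\Lambda$, but is held fixed in the average. Such a potential enters neither (2.10) nor the form $E$, so (2.14) holds with the same constants.

Cauchy's estimate bounds the $z$-derivative of the error in (2.14) by $C\eta^{-4}\Lambda^{-1/4}y^{-7/4}$. This is summable over all frequencies. Therefore

$$
\left\langle\partial_\mu^4\log\mathcal Z_\lambda\right\rangle=\sum_j\partial_\mu^4F(\mu-u_j|\omega_{j1},\omega_{j2},1/R)+O(\eta^{-4}\Lambda^{-1/4}). \tag{2.22}
$$

## 3. Duality to the Refined Topological A-Model

### 3.1 Comparison of the Partition Functions

We recall why $F$ is the A-model free energy [3,5–7]. Set

$$
\varepsilon_k=2\pi R\,\omega_k,\qquad t=2\pi R\,\mu+i\pi,\qquad0<\mathrm{Im}\,t<2\pi.
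$$

The parameters of the $\Omega$-background are $\varepsilon_1$ and $-\varepsilon_2$. The substitution $\tau=\beta s$ turns (2.4) into

$$
F=-\int_{\mathbf R+i0}\frac{ds}s\,\frac{e^{i(t-i\pi)s}}{2\sinh\pi s}\,\frac1{4\sinh(\varepsilon_1s/2)\sinh(\varepsilon_2s/2)}.
$$

Expand the last factor as $R\to0$, at fixed $t$. The Taylor remainders grow only polynomially along the contour, while the other factors decay exponentially. For $\mathrm{Re}\,t>0$, each term is a sum of residues at $s=ik$, $k\ge1$. This gives the asymptotic expansion

$$
F\approx\sum_{h\ge0}c_h\,\mathrm{Li}_{3-2h}(e^{-t}),\qquad
\frac1{4\sin(k\varepsilon_1/2)\sin(k\varepsilon_2/2)}=\sum_{h\ge0}c_h\,k^{2h-2}. \tag{3.1}
$$

This is the refined Gopakumar–Vafa expansion of the resolved conifold, without its constant maps and classical terms [16]. For $\varepsilon_1=\varepsilon_2=g_s$ and $\mathrm{Re}\,t>0$, the function $F$ is its Borel sum along the positive real axis [6,7]. The coupling of [2] is $g_A=ig_s$.

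### 3.2 A More General Form of the Duality

Theorem A now says that the averaged free energy, with its second-order Taylor polynomial in $\mu$ subtracted, converges to the similarly subtracted sum of $M$ nonperturbative conifold free energies. The dictionary is

$$
t_j=2\pi R\,(\mathrm{Re}\,\mu-u_j)+ib,\qquad\varepsilon_{jk}=2\pi R\,\omega_{jk}. \tag{3.2}
$$

A single isotropic peak gives the duality of [2]. A single rotating peak has $\omega_{1,2}=\omega\pm i\Omega$, and gives the duality of [3]. Both now hold for every anharmonic correction and every container allowed in Section 2.1.

An anisotropic peak at rest gives any pair of positive real $\varepsilon_1,\varepsilon_2$.

Several peaks with the same frequencies give the A-model on a Calabi–Yau whose compact curves are $M$ disjoint $(-1,-1)$ curves, with Kähler parameters $t_j$. Classical trajectories may run between the peaks, but they generate no mixed terms in the limit.

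## 4. Consequences of the Duality

*The cubic term and the flop:*

The third derivative used in [2,3] is the first term of (2.19). The second term comes from frequencies of the order of the cutoff, and is absent there. Those papers therefore obtain

$$
F-\frac{(\beta\mu)^3}{12\,\varepsilon_1\varepsilon_2},
$$

up to a quadratic polynomial. Both of our regulators give $F$ itself, which decays when the Fermi level rises above the peak.

Below the peak, we reflect the contour in (2.4) and collect the residue at the origin:

$$
F(\mu)-F(-\mu)=\frac{2\pi}{\omega_1\omega_2\omega_3}\left(\frac{\mu^3}6+\frac{\omega_1^2+\omega_2^2+\omega_3^2}{24}\,\mu\right). \tag{4.1}
$$

The cubic term on this side is $(\beta\mu)^3/6\varepsilon_1\varepsilon_2$, twice the accepted value.

The asymmetry has a classical explanation. Above the peak the whole container is accessible, and the density of states of a two-dimensional gas is constant. Below the peak, a forbidden region opens whose area is linear in the energy. The two prescriptions agree on the jump (4.1), which is the change of the classical terms under a flop.

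*S-duality as a relation between two Fermi liquids:*

The function (2.4) is symmetric in its three periods, a familiar property of the triple sine [5]. Anisotropic peaks allow each permutation of real periods to be realized by a physical system. By Theorem A or B, a liquid with frequencies $(\omega_1,\omega_2)$ at radius $R$ has the same limit, for real $\mu$, as a liquid with frequencies $(\omega_1,1/R)$ at radius $1/\omega_2$. In A-model variables,

$$
\varepsilon_1\to\frac{2\pi\varepsilon_1}{\varepsilon_2},\qquad
\varepsilon_2\to\frac{4\pi^2}{\varepsilon_2},\qquad
t-i\pi\to\frac{2\pi}{\varepsilon_2}(t-i\pi).
$$

This is an exact form of the S-duality anticipated in [2]. The dual of an unrefined background is in general refined.

*The solution that governs high temperatures:*

Homogeneity and symmetry give $F(\mu|1,1,1/R)=F(\tilde\mu|R,1,R)$, with $\tilde\mu=R\mu$. The isotropic liquid at high temperature is thus equivalent to a cold liquid, at radius $1/R$, near a peak with frequencies $(R,1)$. As $R\to0$, equation (2.19) gives

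$$
\partial_{\tilde\mu}^3F\sim\frac\pi{R^2}\left(1-\tanh\pi\tilde\mu\right).
$$

This is the high-temperature profile found in [2], with the corrected constant. The effective solution described there is realized by a peak that flattens into a ridge.

*The scope of the duality:*

Universality also sets a limit. Within the class (2.1), no choice of potential, rotation or wall produces anything other than the spinless multiplets of rigid spheres. Geometries with higher-spin BPS states require a different ingredient, such as the quantized mirror curves of [17]. Our theorems do not determine the quadratic polynomial in $\mu$, and so they do not address the constant maps.

## 5. Conclusions

We have shown that the duality between noncritical M-theory and the topological A-model is a property of a whole class of regulated Fermi liquids. It holds nonperturbatively and at every temperature. The limit retains only the height of each peak and its two frequencies, which become the size of a curve and the parameters of the $\Omega$-background.

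The regulator still matters in two ways. A closed container requires an average over the cutoff in general, and the highest thermal frequencies fix a cubic term that the formal calculation misses. We have made no attempt to optimize the error exponents. It would be interesting to know whether interactions between the fermions can enlarge the class of dual geometries.
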